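\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ve}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[On zero-free columns in the character table]{On zero-free columns in the character table of the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for a positive proportion of integers $n$, there is an involution in $A_n$ on which no irreducible character of $S_n$ or $A_n$ vanishes. This settles a question of Defant, Hariharan, Lau, and Ono in the negative. It also shows that infinitely many nonabelian finite simple groups contain a nontrivial non-vanishing element.
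\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

In~\cite{DHLO}, Defant, Hariharan, Lau, and Ono studied the number $D(n)$ of columns of the character table of $S_n$ that contain no zero. The column of the identity is one of them. Following computations of Duro, which they extended to all $n\leq 43$, they raised the possibility that it is the only one for almost all $n$. The available results are all upper bounds. Morotti and Tong-Viet~\cite{MT} showed that, for $n\geq 3$, a zero-free column has cycle type $(3^a,2^b,1^{n-3a-2b})$ with $b$ even and $a,b=O(\sqrt n)$, and it is proved in~\cite{DHLO} that $D(n)=O(n^{3/4})$.

The same problem arises for simple groups. An element of a finite group is called \textit{non-vanishing} if no irreducible character is zero on it, a notion studied by Isaacs, Navarro, and Wolf~\cite{INW}. The only nonabelian simple groups that can have a nontrivial non-vanishing element are $M_{22}$, $M_{24}$, and the alternating groups (see~\cite{INW,SZ}). Siemons and Zalesski~\cite{SZ} note examples in $A_7$, $A_{11}$, and $A_{13}$, and record the description of the non-vanishing elements of $A_n$ as an open problem. To our knowledge, only finitely many nontrivial examples were known in symmetric or alternating groups, all found by direct computation.

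Our main result is that such examples occur for a positive proportion of all $n$.

\begin{theorem}\label{thm1.1}
The set of $n$ for which $A_n$ contains an involution that is non-vanishing in both $S_n$ and $A_n$ has lower density greater than $0.06$. The set of $n$ for which there are at least five conjugacy classes of such involutions, so that $D(n)\geq 6$, has positive lower density.
\end{theorem}

Thus it is false that $D(n)=1$ for almost all $n$. The weaker statement that $D(n)=1$ for infinitely many $n$ is also left open in~\cite{DHLO}. That statement is true and much easier, and we prove it in Proposition~\ref{prop2.2}.

Our argument has a parallel in Peluse's proof~\cite{Pel} that almost all entries of the character table of $S_n$ are even. Her idea is that merging two cycles of equal length does not change a column modulo $2$, so that repeated merging links a given column to one in which the theory of cores forces zeros. We compare the column of the identity, which has no zeros, with those obtained by merging fixed points in pairs. This calls for a congruence that survives division by the character degree, however even that degree may be. Write $\chi^\lambda_\mu$ for the value of the irreducible character indexed by $\lambda$ at cycle type $\mu$, let $v$ be the $2$-adic valuation (with $v(0)=\infty$), and let $C(n,b)$ be the number of permutations of cycle type $(2^b,1^{n-2b})$. The \textit{$2$-weight} of $\lambda$ is the number of its hooks of even length.

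\begin{theorem}\label{thm1.2}
Let $\lambda$ be a partition of $n$ of $2$-weight $w$, and let $b$ be a positive integer such that
\begin{equation}\label{eq1.1}
v(w-r)\leq v(b)+\fl{r/2}\qquad\text{for all integers }0\leq r<b.
\end{equation}
Then $b\leq w$ and
\[
v\left(C(n,b)\,\chi^\lambda_{(2^b,1^{n-2b})}\right)=v\left(\binom{w}{b}\chi^\lambda_{(1^n)}\right).
\]
In particular, $\chi^\lambda_{(2^b,1^{n-2b})}\neq 0$.
\end{theorem}

The hypothesis depends on $\lambda$ only through $w$, which takes just $O(\sqrt n)$ values. For example, the partitions of $118$ have $2$-weights $20,26,41,45,54,56$, and $59$. Each of these satisfies~\eqref{eq1.1} with $b=16$, so the column $(2^{16},1^{86})$ is zero-free. The pairs $(n,b)=(7,2)$, $(11,4)$, and $(13,4)$ likewise give non-vanishing involutions in the three small groups mentioned above.

It is also conjectured in~\cite{DHLO} that $D(n)=O_\ve(n^\ve)$ for every $\ve>0$. We do not decide this, since our argument produces only boundedly many zero-free columns for each $n$.

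In Section~\ref{sec2}, we collect the facts about cores that we need, state the divisibility result behind Theorem~\ref{thm1.2}, and outline the proofs. Theorem~\ref{thm1.2} is proved in Section~\ref{sec3}, and Theorem~\ref{thm1.1} is deduced from it in Section~\ref{sec4}.

\section{Preliminaries and outline of the arguments}\label{sec2}

A partition is a \textit{$t$-core} if none of its hook-lengths is a multiple of $t$. The following facts can be found in Section~2.7 of~\cite{JK}. Let $\lambda$ be a partition of $n$ of $2$-weight $w$. If border strips of length $2$ are removed from $\lambda$ for as long as possible, then exactly $w$ are removed and what remains is a $2$-core. The $2$-cores are the staircases $(k,k-1,\dots,1)$ with $k\geq 0$, so $w$ belongs to
\[
\cW(n):=\left\{w\in\Z_{\geq 0}:\ n-2w=k(k+1)/2\text{ for some integer }k\geq 0\right\}.
\]
For any $N$ that is at least the number of parts of $\lambda$, set
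\begin{equation}\label{eq2.1}
m_i:=\lambda_i+N-i\qquad(1\leq i\leq N).
\end{equation}
These are distinct nonnegative integers, and removing a border strip of length $2$ lowers one of them by $2$. Hence, if $N_0$ of the $m_i$ are even and $N_1$ are odd, then
\begin{equation}\label{eq2.2}
w=\sum_{i=1}^N\fl{m_i/2}-\binom{N_0}{2}-\binom{N_1}{2}.
\end{equation}
The Murnaghan--Nakayama rule~\cite[2.4.7]{JK} gives two sources of zeros.

\begin{lemma}\label{lem2.1}
Let $\lambda$ and $\mu$ be partitions of $n$. Then $\chi^\lambda_\mu=0$ if $\lambda$ is a $t$-core for some part $t$ of $\mu$, and also if the number of parts of $\mu$ equal to $2$ exceeds the $2$-weight of $\lambda$.
\end{lemma}

We can already deal with the easier of the two questions from~\cite{DHLO}. The only ingredient that does not appear there is a Pell equation.

\begin{proposition}\label{prop2.2}
There are infinitely many $n$ with $D(n)=1$.
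\end{proposition}
\begin{proof}
The map $(s,m)\mapsto(5s+8m,3s+5m)$ preserves $3s^2-8m^2$ and the parity of $s$. Iterating it from $(1,1)$ gives infinitely many solutions of $3s^2-8m^2=-5$ with $s$ odd. For each of them, $n=(s^2-1)/8$ is triangular and $3n+1=m^2$. So $n$ has a $2$-core partition. By~\cite{GO}, it has $\sum_{d\mid m^2}(\frac d3)>0$ partitions that are $3$-cores, and at least one $t$-core partition for every $t\geq 4$. Lemma~\ref{lem2.1} now supplies a zero in every column other than $(1^n)$.
\end{proof}

We turn to non-vanishing. Let $p_k$ denote the power sum symmetric functions and $s_\lambda$ the Schur functions, so that $\chi^\lambda_\mu$ is the coefficient of $s_\lambda$ in $\prod_i p_{\mu_i}$. The merging congruence used in~\cite{Pel} holds because $p_k^2-p_{2k}$ is twice an integral symmetric function. The case $k=1$ gives
\[
\chi^\lambda_{(2^b,1^{n-2b})}\equiv\chi^\lambda_{(1^n)}\pmod 2.
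\]
So a character of odd degree does not vanish on any involution. Almost no characters have odd degree, however~\cite{McK}. The lift of the congruence to prime powers in~\cite{PS} does not help either, as it only reaches moduli of size at most $n$. What we do instead is divide by the degree first, and then expand in powers of the quantity $p_1^2-p_2$ that is responsible for the congruence.

For $0\leq b\leq n/2$, set
\[
\omega_\lambda(b):=C(n,b)\frac{\chi^\lambda_{(2^b,1^{n-2b})}}{\chi^\lambda_{(1^n)}}.
\]
This is a rational value of a central character, and hence an integer. By Lemma~\ref{lem2.1}, it is zero when $b>w$. Define the monic polynomial
\[
R_\lambda(y):=\sum_{b=0}^w(-1)^b\omega_\lambda(b)y^{w-b}\in\Z[y].
\]
Under the specialization
\begin{equation}\label{eq2.3}
p_1=x,\qquad p_2=-1,\qquad p_3=p_4=\dots=0,
\end{equation}
Frobenius's expansion of $s_\lambda$ in power sums~\cite[Section~I.7]{Mac} becomes
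\begin{equation}\label{eq2.4}
\frac{n!}{\chi^\lambda_{(1^n)}}s_\lambda=x^{n-2w}R_\lambda(x^2),
\end{equation}
and $p_1^2-p_2$ becomes $x^2+1$. The polynomial~\eqref{eq2.4} is known as a Wronskian Hermite polynomial. Its factorization and its relation to characters were studied by Bonneux, Dunning, and Stevens~\cite{BDS}, and Grosu and Grosu~\cite{GG} used Newton polygons to prove that $R_\lambda$ is irreducible for certain $\lambda$. We need the following bound for the $2$-adic Newton polygon about $y=-1$, valid for every $\lambda$.

\begin{proposition}\label{prop2.3}
Let $\lambda$ be a partition of $2$-weight $w$, and write
\[
R_\lambda(y)=\sum_{i=0}^w a_i(y+1)^{w-i}.
\]
Then $a_0=1$ and $v(a_i)\geq i/2$ for all $i$.
\end{proposition}

For $\lambda=(n)$ and $i=w$, this is the theorem of Chowla, Herstein, and Moore~\cite{CHM} that the number of solutions of $g^2=1$ in $S_n$ is divisible by $2^{\fl{(n+2)/4}}$. Reduced modulo $2$, the proposition says that $\omega_\lambda(b)\equiv\binom wb\pmod 2$, which can also be obtained from classical block theory. To get a zero-free column from that congruence alone, one would need $\binom wb$ to be odd for every $w\in\cW(n)$, although at least half of all integers $w$ make it even. In contrast, if $2^j$ divides $b$, then~\eqref{eq1.1} fails for a proportion of at most $2^{1-j}$ of all $w$.

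Theorem~\ref{thm1.1} is therefore a matter of fitting a power of $2$ between two thresholds. Since $\cW(n)$ has about $\sqrt{n/2}$ elements, we need $2^j\gg\sqrt n$ for all of them to have a chance of satisfying~\eqref{eq1.1}. On the other hand, we need $2^j\leq\min\cW(n)$, and this minimum is $O(\sqrt n)$. The constants leave some room: the usable range is
\[
\tfrac14\sqrt{2n}<2^j<\tfrac32\sqrt{2n}.
\]
In this range, the size of $\min\cW(n)$ is governed by the real square root of $8n+1$, and the $r$th condition in~\eqref{eq1.1} by the $2$-adic square root of $8n+1-16r$. We will show that these square roots behave independently.

\section{Proof of Theorem~\ref{thm1.2}}\label{sec3}

We prove Proposition~\ref{prop2.3} by estimating~\eqref{eq2.4} at points where $p_1^2-p_2$ is $2$-adically small. Fix a rational number $0<\sigma<1/2$, and a finite extension of $\Q_2$ containing elements $z$ and $x$ with
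\[
v(z)=\sigma\qquad\text{and}\qquad x^2+1=z.
\]
Let $\cO$ be its valuation ring and $\fm$ the maximal ideal of $\cO$. Then $x$ is a unit and $2/z^2\in\fm$.

Let $h_m$ be the image of the $m$th complete homogeneous symmetric function under~\eqref{eq2.3}, with $h_m=0$ for $m<0$. Thus $\sum_m h_mu^m=\exp(xu-u^2/2)$ as formal power series, and differentiating gives
\begin{equation}\label{eq3.1}
mh_m=xh_{m-1}-h_{m-2}\qquad\text{for all }m\in\Z.
\end{equation}
For $m\geq 0$, put $f_m:=m!\,h_m$ and, provided that $h_m\neq 0$, put $\rho_m:=h_{m-1}/h_m$. The first lemma determines the size of $f_m$ and interpolates $\rho_m$ on each parity class.

\begin{lemma}\label{lem3.1}
We have $v(f_m)=\fl{m/2}\sigma$ for all $m\geq 0$. Moreover, for every $K\geq 0$, there are power series $\Phi_0,\Phi_1\in\cO[[U]]$ such that
\[
\rho_m=z\Phi_0(m/z^2)\qquad\text{and}\qquad\rho_{m+1}=x^{-1}+z\Phi_1(m/z^2)
\]
for all even $m$ with $0\leq m\leq 2K$.
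\end{lemma}
\begin{proof}
Whenever $f_m\neq 0$, the recurrence~\eqref{eq3.1} gives
\[
f_{m+1}=(x-\rho_m)f_m\qquad\text{and}\qquad f_{m+2}=xf_{m+1}-(m+1)f_m=\big(z-(m+2)-x\rho_m\big)f_m.
\]
Suppose that $m$ is even, $v(f_m)=m\sigma/2$, and $v(\rho_m)>\sigma$. This is so for $m=0$, as $f_0=1$ and $\rho_0=0$. Then $v(x-\rho_m)=0$ and $v(z-(m+2)-x\rho_m)=\sigma$. So $f_{m+1}$ and $f_{m+2}$ have the claimed valuations, and
\begin{equation}\label{eq3.2}
\rho_{m+1}=\frac{m+1}{x-\rho_m},\qquad\rho_{m+2}=\frac{(m+2)(x-\rho_m)}{z-(m+2)-x\rho_m}.
\end{equation}
In particular, $v(\rho_{m+2})\geq 1-\sigma>\sigma$, and the first assertion follows by induction.

We construct $\Phi_0$ inside $U\cO[[U]]$ by induction on $K$, taking $\Phi_0=0$ when $K=0$. Note that all of the points at which we evaluate power series lie in $\fm$. Given a series $\Phi_0$ that works for $K$, let $\Psi(U):=\Phi_0(U-2/z^2)$. Since $2/z^2\in\fm$, this is a well-defined element of $\cO[[U]]$ with constant term in $\fm$. Hence
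\[
\Phi_0^*(U):=\frac{U(x-z\Psi(U))}{1-zU-x\Psi(U)}
\]
lies in $U\cO[[U]]$. By~\eqref{eq3.2}, we have $\rho_{m+2}=z\Phi_0^*((m+2)/z^2)$ for all even $0\leq m\leq 2K$, and also $\rho_0=0=z\Phi_0^*(0)$. So $\Phi_0^*$ works for $K+1$. Finally, the first formula in~\eqref{eq3.2} shows that we may take
\[
\Phi_1(U):=\frac{xzU+\Phi_0(U)}{x(x-z\Phi_0(U))}.\qedhere
\]
\end{proof}

Next, we express $R_\lambda$ in terms of $f_m$ and $\rho_m$.

\begin{lemma}\label{lem3.2}
Let $\lambda$ be a partition of $n$ of $2$-weight $w$ with at most $N=2L$ parts. Define $m_1,\dots,m_N$ by~\eqref{eq2.1}, and let $\Delta:=\prod_{i<i'}(m_i-m_{i'})$. Then
\[
x^{n-2w}R_\lambda(x^2)=\pm\frac{\det P}{\Delta}\prod_{i=1}^Nf_{m_i},
\]
where $P$ is the $N\times N$ matrix whose $i$th row is
\[
\big(1,\ \rho_m,\ m,\ m\rho_m,\ \dots,\ m^{L-1},\ m^{L-1}\rho_m\big)\qquad\text{with }m=m_i.
\]
\end{lemma}
\begin{proof}
The Jacobi--Trudi identity and the degree formula~\cite[Sections~I.3 and~I.7]{Mac} say that
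\[
s_\lambda=\pm\det(h_{m_i-k})_{1\leq i\leq N,\ 0\leq k<N}\qquad\text{and}\qquad\frac{n!}{\chi^\lambda_{(1^n)}}=\frac{1}{\Delta}\prod_{i=1}^Nm_i!.
\]
Define functions of $m$ by $g_0(m):=h_m$, $g_1(m):=h_{m-1}$, and $g_{k+2}(m):=mg_k(m)$. By~\eqref{eq3.1},
\[
h_{m-k-2}=-mh_{m-k}+kh_{m-k}+xh_{m-k-1}.
\]
It follows by induction on $k$ that $h_{m-k}$ equals $\pm g_k(m)$ plus a linear combination of $g_0(m),\dots,g_{k-1}(m)$ with coefficients independent of $m$. Column operations then give
\[
s_\lambda=\pm\det(g_k(m_i))=\pm\det P\cdot\prod_{i=1}^Nh_{m_i},
\]
and the lemma follows from~\eqref{eq2.4}.
\end{proof}

The difficulty in using this formula is that $\Delta$ can be divisible by a very large power of $2$. The interpolation in Lemma~\ref{lem3.1} is what lets us cancel it.

\begin{proof}[Proof of Proposition~\ref{prop2.3}]
When $N$ is even, $N_0$ and $N_1$ have the same parity, and replacing $N$ by $N+2$ increases each of them by $1$. We may therefore choose $N$ so that $N_0=2A$ and $N_1=2B$ for some integers $A$ and $B$. Put $E:=\binom{N_0}2+\binom{N_1}2$. We claim that
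\begin{equation}\label{eq3.3}
v(\det P)\geq v(\Delta)-E\sigma.
\end{equation}

The polynomials $(m-1)^Bm^l$ for $0\leq l<A$ and $m^A(m-1)^l$ for $0\leq l<B$ together form a $\Z$-basis of the integer polynomials in $m$ of degree less than $L=A+B$. Indeed, the first family reduces to a basis of $\Z[m]/(m^A)$, and the second is a basis of the multiples of $m^A$ of degree less than $L$. So, changing $\det P$ by at most a sign, we may replace the columns of $P$ by the values at $m_1,\dots,m_N$ of the functions
\begin{align*}
\phi_{0,2l+\delta}(m)&:=(m-1)^Bm^l\rho_m^\delta&&(0\leq l<A,\ \delta\in\{0,1\}),\\
\phi_{1,2l+\delta}(m)&:=m^A(m-1)^l(\rho_m-x^{-1})^\delta&&(0\leq l<B,\ \delta\in\{0,1\}).
\end{align*}

For $\eta\in\{0,1\}$, let $\cA_\eta$ be the ring of functions on $\{m_i:m_i\equiv\eta\bmod 2\}$ of the form $\Phi((m-\eta)/z^2)$ with $\Phi\in\cO[[U]]$. By Lemma~\ref{lem3.1}, we have $m\in z^2\cA_0$ and $\rho_m\in z\cA_0$ on the even $m_i$, while $m-1\in z^2\cA_1$ and $\rho_m-x^{-1}\in z\cA_1$ on the odd $m_i$. In particular, each of these four functions restricts to an element of both $\cA_0$ and $\cA_1$. For $0\leq t<N_\eta$, the function $\phi_{\eta,t}$ therefore lies in $z^t\cA_\eta$ on one parity class and in $z^{N_{1-\eta}}\cA_{1-\eta}$ on the other.

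Now multiply each column $\phi_{\eta,t}$ by $z^{N_\eta-t}$. Then divide the rows with $m_i$ even by $z^{N_0}$ and the rows with $m_i$ odd by $z^{N_1}$. Every column of the resulting matrix $P'$ restricts to an element of $\cA_0$ on the even $m_i$ and to an element of $\cA_1$ on the odd $m_i$. Since $N_\eta^2-(1+2+\dots+N_\eta)=\binom{N_\eta}2$, we have
\[
\det P=\pm z^E\det P'.
\]
The rows of $P'$ of parity $\eta$ are the values of a single vector of power series over $\cO$ at the points $u_i=(m_i-\eta)/z^2\in\fm$. Replacing these rows by their successive divided differences divides the determinant by $\pm\prod(u_i-u_{i'})$, where the product is over pairs $i<i'$ in this parity class. The new entries still lie in $\cO$, because the divided differences of a monomial are polynomials in the $u_i$ with integer coefficients. There are $E$ pairs $i<i'$ with $m_i\equiv m_{i'}\pmod 2$, and the remaining factors of $\Delta$ are odd. Hence
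\[
v(\det P')\geq\sum_{\substack{i<i'\\ m_i\equiv m_{i'}\ (\mathrm{mod}\ 2)}}v\left(\frac{m_i-m_{i'}}{z^2}\right)=v(\Delta)-2E\sigma,
\]
which proves~\eqref{eq3.3}.

Combining~\eqref{eq3.3} with Lemmas~\ref{lem3.1} and~\ref{lem3.2} and the formula~\eqref{eq2.2}, we obtain
\[
v\left(\sum_{i=0}^wa_iz^{w-i}\right)=v\big(R_\lambda(x^2)\big)\geq\left(\sum_{i=1}^N\fl{m_i/2}-E\right)\sigma=w\sigma.
\]
Take $\sigma=1/2-1/q$, where $q>2w$ is an odd prime. The numbers $0,\sigma,\dots,w\sigma$ are distinct modulo $1$ and the $a_i$ are integers, so the nonzero terms $a_iz^{w-i}$ have distinct valuations. Each of them must then have valuation at least $w\sigma$. Thus $v(a_i)\geq i\sigma>(i-1)/2$, which forces $v(a_i)\geq i/2$. Finally, $a_0=1$ because $R_\lambda$ is monic.
\end{proof}

Theorem~\ref{thm1.2} follows by comparing coefficients.

\begin{proof}[Proof of Theorem~\ref{thm1.2}]
If $w<b$, then~\eqref{eq1.1} fails at $r=w$, so $b\leq w$. Taking the coefficient of $y^{w-b}$ in Proposition~\ref{prop2.3} gives
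\begin{equation}\label{eq3.4}
(-1)^b\omega_\lambda(b)=\sum_{i=0}^ba_i\binom{w-i}{b-i}=\binom wb\left(1+\sum_{i=1}^ba_i\frac{b(b-1)\cdots(b-i+1)}{w(w-1)\cdots(w-i+1)}\right).
\end{equation}
By partial fractions,
\[
\frac{b(b-1)\cdots(b-i+1)}{w(w-1)\cdots(w-i+1)}=\binom{b-1}{i-1}\sum_{r=0}^{i-1}(-1)^{i-1-r}\binom{i-1}{r}\frac{b}{w-r},
\]
and this has valuation at least $-(i-1)/2$ by~\eqref{eq1.1}. As $v(a_i)\geq i/2$, every term of the last sum in~\eqref{eq3.4} has positive valuation. We conclude that $v(\omega_\lambda(b))=v(\binom wb)$, as required.
\end{proof}

\section{Proof of Theorem~\ref{thm1.1}}\label{sec4}

For positive integers $j$ and $c$, call $n$ \textit{$(j,c)$-good} if
\begin{equation}\label{eq4.1}
v(w-r)\leq j+\fl{r/2}\qquad\text{for all }w\in\cW(n)\text{ and }0\leq r<c2^j.
\end{equation}
For such $n$, Theorem~\ref{thm1.2} shows that the column $(2^b,1^{n-2b})$ is zero-free for each of the $c$ values $b=2^j,2\cdot2^j,\dots,c2^j$. We will count good integers in the intervals
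\[
I_j(\alpha,\beta):=\left\{n\in\Z_{>0}:\ \alpha<\frac{2^j}{\sqrt{2n}}\leq\beta\right\}.
\]
For fixed $0<\alpha<\beta$, both the length and the elements of $I_j(\alpha,\beta)$ have order of magnitude $4^j$.

The triangular numbers are the values of $T(\kappa):=2\kappa^2+\kappa$ at $\kappa\in\Z$. Since
\[
T(\kappa)-T(\kappa')=(\kappa-\kappa')(2\kappa+2\kappa'+1),
\]
the map $T$ is an isometry of the ring $\Z_2$ of $2$-adic integers. Its inverse is
\[
\psi(y):=\frac{\sqrt{1+8y}-1}{4}=\sum_{k=0}^\infty\frac{(-2)^k}{k+1}\binom{2k}{k}y^{k+1}.
\]
This series belongs to the ring $\Z_2\langle y\rangle$ of power series over $\Z_2$ whose coefficients tend to $0$. That ring is closed under differentiation and under translation by elements of $\Z_2$, and each of its elements $F$ satisfies
\begin{equation}\label{eq4.2}
F(y+2^au)\equiv F(y)+2^auF'(y)\pmod{2^{2a}}\qquad(y,u\in\Z_2,\ a\geq 0).
\end{equation}

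For $y\in\Z_2$, we regard $y/2^a$ as an element of $\R/\Z$ by replacing $y$ with any integer congruent to it modulo $2^a$. Set $M_r:=2^{j+2+\fl{r/2}}$, and define elements of $\R/\Z$ by
\[
\xi(n):=\frac{\sqrt{8n+1}-4n}{8}\qquad\text{and}\qquad\eta_r(n):=\frac{\psi(n-2r)}{M_r},
\]
where the square root in $\xi(n)$ is the positive real one. The next lemma is the independence statement promised in Section~\ref{sec2}. We write $e(t):=e^{2\pi it}$ and use $\E$ for averages.

\begin{lemma}\label{lem4.1}
Fix an integer $S\geq 1$ and $0<\alpha<\beta$. As $j\to\infty$, the points
\[
\big(\xi(n),\eta_0(n),\dots,\eta_{2S-1}(n)\big),\qquad n\in I_j(\alpha,\beta),
\]
become equidistributed in $(\R/\Z)^{2S+1}$.
\end{lemma}
\begin{proof}
Let $I=I_j(\alpha,\beta)$. By Weyl's criterion, it suffices to show that
\[
\Sigma:=\E_{n\in I}\,e\left(\ell\xi(n)+\sum_{r<2S}\ell_r\eta_r(n)\right)
\]
tends to $0$ for each fixed nonzero integer vector $(\ell,\ell_0,\dots,\ell_{2S-1})$. Suppose first that all of the $\ell_r$ vanish. On each parity class of $n$, the phase is then $\ell\sqrt{8n+1}/8$ plus a constant, modulo $1$. Its derivative is monotonic and has order of magnitude $2^{-j}$, so $\Sigma=O(2^{-j})$ by the Kusmin--Landau inequality~\cite[Theorem~2.1]{GK}.

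Now suppose that some $\ell_r$ is nonzero. With $J:=j+S+1$, we have $\sum_r\ell_r\eta_r(n)=G(n)/2^J$, where
\[
G(y):=\sum_{r<2S}2^{S-1-\fl{r/2}}\ell_r\psi(y-2r)\in\Z_2\langle y\rangle
\]
does not depend on $j$. For $k\geq 2$, we have $\psi^{(k)}(-2r)=\gamma_k\sqrt{1-16r}\,(1-16r)^{-k}$, where $\gamma_k\neq 0$ depends only on $k$. The numbers $1-16r$ are distinct, so a Vandermonde determinant shows that $G^{(k)}(0)\neq 0$ for some $k\geq 2$. Thus $G''$ is a nonzero element of $\Z_2\langle y\rangle$, and by Strassman's theorem it has finitely many zeros in $\Z_2$. In particular, the Haar measure of $\{y\in\Z_2:v(G''(y))\geq a\}$ tends to $0$ as $a\to\infty$.

It follows that, for each fixed integer $k\neq 0$,
\begin{equation}\label{eq4.3}
\int_{\Z_2}e\left(\frac{kG'(y)}{2^a}\right)dy\to 0\qquad\text{as }a\to\infty.
\end{equation}
To see this, replace $y$ by $y+2^{\lceil a/2\rceil}u$ and average over $u\in\Z_2$. By~\eqref{eq4.2}, this multiplies the integrand by $\int_{\Z_2}e(kuG''(y)/2^{\fl{a/2}})\,du$, which is zero unless $v(kG''(y))\geq\fl{a/2}$.

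We apply a similar shift to $\Sigma$. Fix a positive integer $H$, and replace $n$ by $n+2^{\lceil J/2\rceil}u$, where $0\leq u<H$. The shift is even and has size $O(2^{j/2})$, so it changes the average by $o(1)$ and moves each $\xi(n)$ by $O(2^{-j/2})$. By~\eqref{eq4.2}, it adds $uG'(n)/2^{\fl{J/2}}$ to $G(n)/2^J$. Averaging over $u$, we find that
\[
|\Sigma|\leq\E_{n\in I}\left|\E_{0\leq u<H}\,e\left(\frac{uG'(n)}{2^{\fl{J/2}}}\right)\right|+o(1).
\]
The inner average is periodic in $n$ with period $2^{\fl{J/2}}=o(|I|)$. So the Cauchy--Schwarz inequality and~\eqref{eq4.3} give
\[
|\Sigma|^2\leq\E_{0\leq u,u'<H}\int_{\Z_2}e\left(\frac{(u-u')G'(y)}{2^{\fl{J/2}}}\right)dy+o(1)=\frac1H+o(1).
\]
Since $H$ was arbitrary, $\Sigma\to 0$.
\end{proof}

For $t\geq 0$ and $\theta>1/4$, define
\[
W(t):=\max\left(0,\frac14-\frac t2\right)+\max\left(0,\frac34-\frac t2\right)\qquad\text{and}\qquad\Pi(\theta):=\prod_{k=0}^\infty\left(1-\frac{1}{2^{k+2}\theta}\right).
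\]
Both functions are continuous, $\Pi$ is positive, and $W(t)$ is positive when $t<3/2$.

\begin{lemma}\label{lem4.2}
Fix a positive integer $c$ and $1/4<\alpha<\beta$. As $j\to\infty$, the proportion of $n\in I_j(\alpha,\beta)$ that are $(j,c)$-good is at least
\[
\min_{\alpha\leq\theta\leq\beta}W(c\theta)\Pi(\theta)^2-o(1).
\]
\end{lemma}
\begin{proof}
By cutting $(\alpha,\beta]$ into short intervals and using continuity, we see that it is enough to prove the lower bound $W(c\beta)\Pi(\alpha)^2-o(1)$. Write $\{\cdot\}$ for the fractional part and $\|\cdot\|$ for the distance to the nearest integer, and let
\[
d(\xi):=\min\big(\{\xi-1/8\},\{\xi+1/8\}\big).
\]
The points $\pm1/8$ cut $\R/\Z$ into arcs of lengths $1/4$ and $3/4$, so the set on which $2d(\xi)>t$ has measure $W(t)$. Fix $S\geq 1$ and $\ve>0$, and consider those $n\in I_j(\alpha,\beta)$ for which
\begin{equation}\label{eq4.4}
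2d(\xi(n))>c\beta+\ve\qquad\text{and}\qquad\|\eta_r(n)\|>\frac{1}{2^{3+\fl{r/2}}\alpha}+\ve\quad\text{for all }0\leq r<2S.
\end{equation}
By Lemma~\ref{lem4.1}, their proportion is at least $W(c\beta)\Pi(\alpha)^2-O(S\ve)-o(1)$. We show that few of them fail to be good once $j$ is large.

Let $n$ satisfy~\eqref{eq4.4}, and put $s:=\sqrt{8n+1}$ and $d:=d(\xi(n))$. An integer $w\geq 0$ lies in $\cW(n)$ exactly when $8n+1-16w$ is a square. So the elements of $\cW(n)$ are the numbers $(s^2-q^2)/16$, where $q$ is an integer with $0<q\leq s$ and $q\equiv 4n\pm1\pmod 8$. The largest such $q$ is $s-8d$. Hence, for large $j$,
\begin{equation}\label{eq4.5}
\min\cW(n)=ds-4d^2>(c\beta+\ve)\sqrt{2n}-4\geq c2^j.
\end{equation}

Suppose that~\eqref{eq4.1} fails for some $w$ and $r$, and write $n-2w=T(\kappa)$ with $\kappa\in\Z$. Then
\begin{equation}\label{eq4.6}
n-2r-T(\kappa)=2(w-r)\equiv 0\pmod{M_r},
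\end{equation}
so that $\kappa\equiv\psi(n-2r)\pmod{M_r}$. Also $|4\kappa+1|\leq s$, which gives $|\kappa|\leq 2^{j-1}/\alpha+1$. Therefore
\[
\|\eta_r(n)\|\leq\frac{|\kappa|}{M_r}\leq\frac{1}{2^{3+\fl{r/2}}\alpha}+2^{-j}.
\]
For large $j$, this contradicts~\eqref{eq4.4} unless $r\geq 2S$.

It remains to count the $n$ that fail for some $r\geq 2S$. Since $r<c2^j$, the bound~\eqref{eq4.5} shows that the left-hand side of~\eqref{eq4.6} is a \textit{positive} multiple of $M_r$. For each $r$, there are $O_\alpha(4^j/M_r)$ choices for this multiple and $O_\alpha(2^j)$ choices for $\kappa$, and these determine $n$. So the number of such $n$ is
\[
O_\alpha\left(\sum_{r\geq 2S}\frac{2^j4^j}{M_r}\right)=O_\alpha(2^{-S}4^j).
\]
The lemma follows on letting $j\to\infty$, then $\ve\to 0$, and then $S\to\infty$.
\end{proof}

It is now a matter of choosing the parameters.

\begin{proof}[Proof of Theorem~\ref{thm1.1}]
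Suppose that $n$ is $(j,c)$-good, and let $g$ have cycle type $(2^b,1^{n-2b})$, where $b$ is one of $2^j,2\cdot2^j,\dots,c2^j$. We have seen that $g$ is non-vanishing in $S_n$, and $g\in A_n$ because $b$ is even. An irreducible character of $A_n$ is either the restriction of an irreducible character $\chi$ of $S_n$ or one of two $S_n$-conjugate constituents of such a restriction. As $g$ commutes with a transposition, its class does not split in $A_n$, so in the second case the value at $g$ is $\chi(g)/2$. Thus $g$ is non-vanishing in $A_n$ as well.

For the first assertion, take $c=1$ and $3/5\leq\theta\leq 6/5$. On this interval, $W(\theta)\Pi(\theta)^2$ is a product of positive concave functions. It is therefore log-concave, and attains its minimum $\tau$ at an endpoint. We have
\[
\Pi(6/5)\geq\frac{19}{24}\cdot\frac{43}{48}\cdot\frac{91}{96}\left(1-\sum_{k\geq 3}\frac{5}{24\cdot2^k}\right)=\frac{19}{24}\cdot\frac{43}{48}\left(\frac{91}{96}\right)^2>0.637
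\]
and $\Pi(3/5)=\frac7{12}\Pi(6/5)$. Since $W(6/5)=\frac3{20}$ and $W(3/5)(\frac7{12})^2=\frac{49}{320}>\frac3{20}$, it follows that
\[
\tau>\frac{3}{20}(0.637)^2>0.06.
\]
Given $\ve>0$, cut $(3/5,6/5]$ into finitely many intervals $(\alpha,\beta]$ with $\beta^2\leq(1+\ve)\alpha^2$. The corresponding sets $I_j(\alpha,\beta)$, for $j\geq 1$, are disjoint and cover all sufficiently large integers, and any two elements of the same set have ratio at most $1+\ve$. By Lemma~\ref{lem4.2}, a proportion of at least $\tau-o(1)$ of each set is $(j,1)$-good. So the set of $n$ that are $(j,1)$-good for some $j$ has lower density at least $\tau/(1+\ve)$, and hence at least $\tau$.

For the second assertion, take $c=5$, $\alpha=0.26$, and $\beta=0.28$. Then $\alpha>1/4$ and $c\beta<3/2$, so the minimum in Lemma~\ref{lem4.2} is positive. For every large $j$, there are thus $\gg 4^j$ integers of size $O(4^j)$ that are $(j,5)$-good, and together they form a set of positive lower density.
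\end{proof}

\end{document}
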